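\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathptmx}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Bing's theorem and flat bundles beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Freedman and Krushkal about higher-dimensional analogues of filling links. A closed smooth $4$-manifold in which every connected embedded surface lies in a ball is an invertible homotopy sphere, and the same holds with Cantor sets in place of surfaces. For $n\geq 5$, knotted $(n-2)$-spheres suffice to recognize homotopy $n$-spheres in this way. Every smooth bundle with closed fiber, over a closed manifold of any dimension, has a flat connection of class $C^1$ off a codimension two submanifold, and also off a Cantor set. The proofs rely on a construction of surfaces whose complements unwrap into $S^4$, and on a theorem about sections of fibrations with acyclic fiber.
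\end{abstract}

\maketitle

\section{Introduction}

The complement of the $(n-2)$-skeleton of a closed $n$-manifold is a thickened graph, too simple to hold an essential sphere or to support a non-flat bundle. In dimension three a well placed knot or link can be as effective as the entire $1$-skeleton:

\begin{enumerate}[leftmargin=.7cm,itemsep=3pt]
\item[1.] If every knot in a closed $3$-manifold lies in a ball, then the manifold is $S^3$ \cite{Bing}.
\item[2.] Every compact $3$-manifold contains a knot meeting all essential spheres and disks \cite{Myers}.
\item[3.] Every manifold bundle over a $3$-manifold becomes flat when a suitable link is deleted from the base \cite{Meigniez, Freedman}.
\end{enumerate}

Freedman and Krushkal \cite{FK} proposed a fourth property of this kind, that of being a filling link. After the rank $2$ and rank $3$ cases were settled by Leininger and Reid (in the appendix to \cite{FK}) and by Stagner \cite{Stagner}, Leininger and Wu found filling links and knots in all closed orientable $3$-manifolds \cite{LW1, LW2}. The original aim of \cite{FK}, however, was to go beyond dimension three. We paraphrase two of the questions left open there, keeping their numbers.

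\begin{enumerate}[leftmargin=.9cm,itemsep=3pt]
\item[Q1.] Must a smooth homotopy $4$-sphere be invertible if each smooth surface in it, or even just each $2$-sphere, is contained in a ball?
\item[Q3.] Over a base of higher dimension, does a manifold bundle become flat after deleting a codimension two link, or even a Cantor set?
\end{enumerate}

We answer Q3 affirmatively in both forms, and Q1 affirmatively for surfaces. The variant of Q1 for $2$-spheres remains open, but we prove its analogue in every higher dimension.

A subset of a smooth $n$-manifold {\em lies in a ball} if it is contained in the interior of a smoothly embedded $D^n$. A closed $4$-manifold $M$ is {\em invertible} if $M\# M'$ is diffeomorphic to $S^4$ for some $M'$. Equivalently, the complement $M^\circ$ of an open ball in $M$ embeds smoothly in $S^4$.

\begin{theorem} \label{bing4}
For a closed connected smooth $4$-manifold $M$ the following are equivalent.
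\begin{enumerate}[label=\rm(\alph*)]
\item Every smoothly embedded closed connected orientable surface in $M$ lies in a ball.
\item Every Cantor set in $M$ lies in a ball.
\item $M$ is an invertible homotopy sphere.
\end{enumerate}
\end{theorem}

Thus ``invertible'' can be replaced with ``standard'' exactly if the smooth $4$-dimensional Schoenflies conjecture holds. Homotopy spheres which would not be invertible have recently been proposed (see \cite{Cond} for a conditional discussion); nothing here depends on them.

\begin{theorem} \label{bingn}
A closed connected smooth $n$-manifold, $n\geq 5$, is a homotopy sphere if and only if every smoothly embedded $(n-2)$-sphere in it lies in a ball.
\end{theorem}

A bundle with structure group $G$ is {\em flat} if it can be described by locally constant transition functions with values in $G$.

\begin{theorem} \label{flat}
Let $M$ and $X$ be closed connected smooth manifolds, $n=\dim M\geq 3$, and let $G$ be $\Diff^1(X)$ or $\Homeo(X)$. Every $X$-bundle over $M$ with structure group $G$ is flat over the complement of
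\begin{enumerate}[label=\rm(\roman*)]
\item some closed codimension two submanifold with trivial normal bundle,
\item some Cantor set,
\item some finite disjoint union of smooth $(n-2)$-spheres, provided $n\geq 5$ and $G=\Homeo(X)$.
\end{enumerate}
\end{theorem}

In (ii) the class $C^1$ cannot be improved to $C^2$, and the Cantor set has to depend on the bundle; see Section \ref{discussion}.

Two more general statements lie behind these results. Call a $4$-manifold without boundary {\em planar} if every compact subset of the universal cover of each component has a neighborhood which embeds smoothly in $S^4$.

\begin{theorem} \label{planar}
Every closed connected orientable smooth $4$-manifold $M$ contains a smooth closed connected orientable surface $F$, and a Cantor set $C$, such that $M\sm F$ and $M\sm C$ are planar.
\end{theorem}

A group is {\em locally perfect} if each of its elements lies in a finitely generated perfect subgroup.

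\begin{theorem} \label{sections}
Let $M$ be a closed connected smooth $n$-manifold, $n\geq 3$, and let $p\co E\to M$ be a fibration whose fiber $\Phi$ has the integral homology of a point. Then $p$ has a section over the complement of
\begin{enumerate}[label=\rm(\roman*)]
\item some closed codimension two submanifold with trivial normal bundle,
\item some Cantor set,
\item some finite disjoint union of smooth $(n-2)$-spheres, provided $n\geq 5$ and $\pi_1(\Phi)$ is locally perfect.
\end{enumerate}
\end{theorem}

The closest precursor of Theorems \ref{bing4} and \ref{bingn} is due to Wright \cite{Wright}: an $n$-manifold in which every Cantor set is contained in an open $n$-cell is $(n-2)$-connected. Extending a $3$-dimensional theorem of Doyle and Hocking, he deduced a characterization of the topological $n$-sphere for $n\geq 5$. Such a homotopical conclusion says nothing about Q1, where $M$ is a homotopy sphere to begin with. The point of Theorem \ref{planar} is that it produces smooth embeddings.

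Our construction uses the polytope underlying Ivan\v{s}i\'c's hyperbolic link of five tori in $S^4$ \cite{Ivansic}, in the form described by Martelli \cite{Martelli}. We transplant it to an arbitrary $4$-manifold by the folding method of hyperbolization \cite{Gromov, DJ}; compare the use of a fixed tangle in every tetrahedron in \cite{LW1}. (For aspherical surface complements in $S^4$ see also \cite{Asph}.) The passage from submanifolds to Cantor sets follows Antoine, Blankinship, and Daverman and Edwards \cite{DE}. Theorem \ref{sections}(ii) may be viewed as a fibered form of a case of Dranishnikov's generalized Eilenberg--Borsuk theorem, see \cite{DD}. The results about knotted spheres combine a theorem of Hausmann and Vogel \cite{HV} with Kervaire's method of constructing knots by surgery on circles \cite{Kervaire}.

Section \ref{hypersurfaces} constructs a hypersurface with planar complement in a $4$-manifold. Section \ref{surfaces} modifies its boundary to prove Theorems \ref{planar} and \ref{bing4}. The remaining sections are independent of these two. Parts (i), (ii) of Theorem \ref{sections} are proved in Section \ref{acyclic}. Section \ref{knots} proves part (iii) and completes the proofs of Theorems \ref{flat} and \ref{bingn}.

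\section{Hypersurfaces with planar complement} \label{hypersurfaces}

\subsection{Notation and background}
In dimensions at most four a PL manifold has a smoothing, unique up to isotopy, and smoothings extend from neighborhoods of closed sets \cite{HM}. In particular planarity may be checked using PL embeddings. All submanifolds constructed below have product neighborhoods and so may be taken to be smooth. We therefore pass freely between the two categories in Sections \ref{hypersurfaces} and \ref{surfaces}. A map is {\em $\pi_1$-injective} if it is so on each component. We record three elementary facts.

\begin{enumerate}[leftmargin=1.1cm,itemsep=3pt]
\item[(P1)] A compact simply connected codimension zero submanifold of a planar manifold embeds in $S^4$, since it lifts to the universal cover.
\item[(P2)] A $\pi_1$-injective open subset of a planar manifold is planar. So is an increasing union of connected planar open sets, if all the inclusions are $\pi_1$-injective.
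\item[(P3)] A connected sum of planar manifolds is planar. Indeed, a compact subset of its universal cover lies in a finite connected sum, along a tree, of universal covers of the summands. Embed the relevant compact part of each of these, including the balls used in the sum, in its own copy of $S^4$.
\end{enumerate}

\begin{lemma} \label{cutting}
Let $U$ be a $4$-manifold without boundary. Let $Y\subset U$ be a two-sided hypersurface without boundary, closed as a subset, each component of which has universal cover $\R^3$. Suppose both push-offs of $Y$ are $\pi_1$-injective in $U\sm Y$. Then $Y$ and $U\sm Y$ are $\pi_1$-injective in $U$. If $U\sm Y$ is planar, so is $U$.
\end{lemma}

\begin{proof}
The hypersurface presents $U$ as a graph of spaces with injective edge groups \cite{SW}. This gives the first assertion, and shows that the universal cover of a component of $U$ is a tree of universal covers of components of $U\sm Y$, joined along copies of $\R^3$. A compact set lies over a finite subtree. By induction it is enough to consider a manifold $Z$, separated by a single hypersurface $Y\cong\R^3$ into parts $Z_1, Z_2$ whose compact subpolyhedra embed in $S^4$.

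Let $K\subset Z$ be a compact polyhedron, $K_i=K\cap \overline Z_i$, and let $D\subset Y$ be a $3$-ball containing $K\cap Y$. Let $B_i\cong D\times [0,1]$ be a collar on $D$ on the side opposite to $Z_i$. The union of $\overline Z_i$ with an exterior open collar is homeomorphic to $Z_i$, so $K_i\cup B_i$ embeds in $S^4$. The closure $B_i'$ of $S^4\sm B_i$ is a PL $4$-ball \cite[Chapter 3]{RS}. It contains $K_i$ and has $D$ in its boundary. Thus $K$ embeds in $B_1'\cup_D B_2'$, which is a $4$-ball.
\end{proof}

Recall that a cube complex is nonpositively curved if its vertex links are flag complexes, and that a subcomplex whose links are full subcomplexes is then $\pi_1$-injective \cite[II.4, II.5]{BH}.

\begin{lemma} \label{balls}
If a compact connected PL manifold $Y$ has a nonpositively curved cubulation, then every compact subset of the universal cover of $\Int Y$ is contained in a PL ball.
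\end{lemma}

\begin{proof}
The compact set lies in a finite convex subcomplex $K$ of the CAT(0) cube complex $\widetilde Y$. Such a complex is collapsible: a minimal half-space is the product of its hyperplane with an interval, and collapsing it leaves a smaller convex subcomplex. Attach an open collar to $\partial \widetilde Y$. In the resulting manifold a regular neighborhood of $K$ is a ball \cite[Chapter 3]{RS}. Now shrink the collar into $\Int\widetilde Y$, keeping the given compact set fixed.
\end{proof}

Our cubulations arise in a standard way. A {\em simple cell} is a PL ball with corners, locally modelled on an orthant, in which every nonempty intersection of facets is a ball. It is {\em flag} if its nerve is, that is, if pairwise intersecting facets always have a common point. Faces of flag cells are flag. If a manifold is a regular cell complex with simple cells, then the simplices of its barycentric subdivision assemble into cubes, one for each pair of cells $\sigma\subset\tau$. The link of the barycenter of $\tau$ is the join of the nerve of $\tau$ with the {\em normal link} of $\tau$, which has a simplex for each cell properly containing $\tau$. So the cubulation is nonpositively curved if all cells and all normal links are flag.

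\subsection{Five quadrilaterals}
Let $\Delta$ be the $4$-simplex with vertices $v_i$, $i\in\Z/5$, and let $\Delta_i$ be the facet opposite to $v_i$. Denote by $m(p,q)$ the point two thirds of the way from $v_p$ to $v_q$. The points
$$m(i+1,i+2),\quad m(i+2,i+4),\quad m(i+4,i+3),\quad m(i+3,i+1)$$
are the successive corners of a closed polygon in $\partial\Delta_i$. Let $Q_i$ be the cone on this polygon from the barycenter of $\Delta_i$. The quadrilateral $Q_i$ cuts $\Delta_i$ into two halves, containing the edges $\{i+1,i+4\}$ and $\{i+2,i+3\}$ respectively. As $i$ varies, each edge $e$ of $\Delta$ occurs here exactly once; denote the corresponding half by $H_e$.

The configuration is invariant under the affine group of $\Z/5$, which is transitive on ordered pairs. So all incidences can be read off in the triangle $\Delta_0\cap\Delta_1=v_2v_3v_4$. It meets $Q_0$ in the segment from $m(2,4)$ to $m(4,3)$, cutting off $v_4$, and it meets $Q_1$ in the segment from $m(4,2)$ to $m(2,3)$, cutting off $v_2$. These segments are disjoint. Hence {\em the five quadrilaterals are pairwise disjoint}. The three regions of the triangle, containing $v_4$, $v_3$, $v_2$ respectively, are
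\begin{equation} \label{regions}
H_{14}\cap H_{34},\qquad H_{23}\cap H_{34},\qquad H_{23}\cap H_{02},
\end{equation}
while $H_{14}\cap H_{02}=\emptyset$. The side of $Q_0$ in this triangle lies in $H_{34}$ and misses $H_{02}$.

Choose thin disjoint product neighborhoods $Q_i\times[-1,1]\times[0,1]\subset\Delta$ of $Q_i=Q_i\times\{(0,0)\}$. They are taken to meet $\Delta_i$ in $Q_i\times[-1,1]\times\{0\}$, and each other facet in the product of a side of $Q_i$ with the rectangle. Let $P$ be the closure of their complement in $\Delta$. It has fifteen facets: the ten trimmed halves, still denoted $H_e$, and the five frontiers $J_i\cong Q_i\times I$ of the neighborhoods, which are $3$-cubes. (This $P$ is the right-angled polytope $P^4$ of \cite{Martelli} with its ideal vertices truncated.)

\begin{lemma} \label{flagcell}
$P$ is a flag simple cell.
\end{lemma}

\begin{proof}
By (\ref{regions}) and symmetry, the incidences are as follows.
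\begin{itemize}[leftmargin=.7cm]
\item $H_e$ meets $H_{e'}$ if and only if $e$ and $e'$ have a common vertex.
\item The six faces of the cube $J_i$ are its intersections with the six facets $H_e$, $i\notin e$.
\item The cubes $J_i$ are disjoint.
\end{itemize}
Before trimming, nonempty intersections of two, three or four halves are respectively regions as in (\ref{regions}), subintervals of edges of $\Delta$, and vertices of $\Delta$. Trimming removes regular neighborhoods of subpolyhedra of the boundary, so these intersections, the halves, and $\Delta$ itself remain balls. The other intersections are faces of the cubes. Thus $P$ is a simple cell.

Consider a family of pairwise intersecting facets, and suppose first that it includes $J_i$. The six edges not containing $i$ form three pairs of disjoint edges, and these must correspond to the three pairs of opposite faces of $J_i$. So the other members of the family meet $J_i$ in pairwise adjacent faces, which have a common point. Otherwise the family corresponds to a set of pairwise intersecting edges. If they share a vertex $p$, all the facets contain $v_p$. If not, they form a triangle, which misses some $i$. Adding $J_i$ to the family reduces this case to the first one.
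\end{proof}

\subsection{Construction of the hypersurface}

\begin{proposition} \label{wall}
Every closed connected orientable $4$-manifold $M$ contains a nonempty compact two-sided hypersurface $V$ such that
\begin{enumerate}[label=\rm(\alph*)]
\item each component of $V$ is irreducible and has nonempty boundary, and $\partial V$ is $\pi_1$-injective in $V$ and has no sphere components;
\item $M\sm V$ is connected and planar;
\item both push-offs of $V$ are $\pi_1$-injective in $M\sm V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the barycentric subdivision of a triangulation of $M$. The links of its simplices are flag. Let $\phi\co M\to\Delta$ be the simplicial map sending barycenters of $i$-simplices to $v_i$; it is an isomorphism on each $4$-simplex of $T$. Set
$$V=\phi^{-1}\Big(\bigcup_i Q_i\times\{0\}\times[0,\tfrac12]\Big),\qquad M_V=\phi^{-1}(P).$$
Near an interior point of a simplex $\sigma$, $M$ is the product of $\sigma$ with the cone on the link of $\sigma$, and $V$ is the product of a hypersurface in $\sigma$ with the same cone. So $V$ is a hypersurface, with boundary the preimage of the $Q_i\times\{(0,\frac12)\}$. The coordinate $[-1,1]$ gives it a product neighborhood. The manifold $M_V$ is the exterior of $V$. It is connected, its interior is homeomorphic to $M\sm V$, and $\partial M_V$ is the double of $V$, made of the two push-offs $V_+$ and $V_-$.

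The copies of $P$ decompose $M_V$ into flag simple cells. Let $\tau$ be a cell, and let $\sigma$ be the simplex of $T$ whose interior contains that of $\tau$. If $\tau\not\subset\partial M_V$, the normal link of $\tau$ is the link of $\sigma$ in $T$. If $\tau\subset\partial M_V$, it is the cone on that link, and the base of the cone is the normal link of $\tau$ in $\partial M_V$. Therefore $M_V$ has a nonpositively curved cubulation in which the links of $\partial M_V$ are full subcomplexes. Lemma \ref{balls} gives (b). Moreover $\partial M_V$ is $\pi_1$-injective. A double retracts onto either half, so (c) follows.

The same description of normal links applies to $V$, decomposed into copies of the cubes $Q_i\times[0,\frac12]$. So $V$ and $\partial V$ are nonpositively curved, and $\partial V$ is $\pi_1$-injective. By Lemma \ref{balls} the universal cover of each component of $V$ is irreducible, and hence so is the component. This proves (a).
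\end{proof}

The interior of a compact connected orientable irreducible $3$-manifold with nonempty boundary has universal cover $\R^3$ \cite[Theorem 8.1]{Waldhausen}. So Lemma \ref{cutting} applies to $U=M\sm\partial V$ and $Y=\Int V$, and shows that {\em $M\sm\partial V$ is planar}. The surface $\partial V$ has many components. In the next section we first join them together, and then, separately, break them up further.

\section{Surfaces and Cantor sets in $4$-manifolds} \label{surfaces}

Throughout Sections \ref{connected} and \ref{cantor4}, $M$ is a closed connected orientable $4$-manifold.

\subsection{A connected surface} \label{connected}
We attach $1$-handles to $V$ so that property (c) is preserved. To make room for this, apply Proposition \ref{wall} to both $M$ and $S^4$, and take the connected sum away from the two hypersurfaces. The result is a new hypersurface in $M\#S^4=M$, again denoted $V$, which satisfies (a)--(c) by (P3). Now
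$$\pi_1(M_V)=G_1*G_2,$$
where both factors are infinite because they contain surface groups. Each component of $V$ lies on the $G_1$ side or on the $G_2$ side of the summing sphere.

Choose distinct marked points $p_1,\ldots,p_{2r}\in\partial V$, so that joining $p_{2k-1}$ to $p_{2k}$ for all $k$ makes $\partial V$ connected. Regard them as points of $V_+\cap V_-\subset\partial M_V$. Connect each marked point to a basepoint on the summing sphere by a path on its own side. A path in $M_V$ between marked points now represents an element of $G_1*G_2$. For a path in $V_\pm$ this element lies in $G_1$ or $G_2$, according to the side.

Fix nontrivial elements $a\in G_1$, $b\in G_2$. Also choose nontrivial elements $a_p\in G_1$, $b_p\in G_2$, different for different marked points $p$. Put $x_p=b_p$ if $p$ is on the $G_1$ side, and $x_p=a_pb$ if $p$ is on the $G_2$ side. Then:

\smallskip
\noindent $(*)$ {\em Let $g$ be a path in $V_+$ or $V_-$ from a marked point $q$ to a marked point $p$, which is essential there if $p=q$. Then the reduced form of $x_q^{-1}[g]x_p$ is nonempty, and it begins and ends with letters from $G_2$.}
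\smallskip

On the $G_1$ side this is clear if $[g]\neq 1$. If $[g]=1$, then $p\neq q$ by (c), and the word is the single letter $b_q^{-1}b_p$. On the $G_2$ side the same reasoning shows that $a_q^{-1}[g]a_p$ begins and ends in $G_1$, and conjugating by $b$ gives $(*)$.

For each pair $p=p_{2k-1}$, $q=p_{2k}$, choose an arc in $M_V$ from $p$ to $q$ representing $x_p\,a\,x_q^{-1}$. By general position the arcs are embedded and disjoint. Attach $3$-dimensional $1$-handles to $V$ along them, compatibly with the co-orientation. We obtain a two-sided, hence orientable, irreducible hypersurface $V'$ with connected boundary. Deleting arcs from a $4$-manifold does not change $\pi_1$, so the inclusion $M\sm V'\subset M\sm V$ is an isomorphism on $\pi_1$, and $M\sm V'$ is planar by (P2).

Up to homotopy, each push-off of $V'$ is the union of $V_+$ or $V_-$ with the arcs. An essential loop in this union is freely homotopic either into $V_\pm$, where (c) applies, or to a loop alternating between arcs and paths $g$ as in $(*)$. In the second case its class is conjugate to a nonempty product of terms $(x_q^{-1}[g]x_p)\,a^{\pm1}$. By $(*)$ no cancellation occurs between the terms, so the class is nontrivial. Both push-offs of $V'$ are therefore $\pi_1$-injective. Lemma \ref{cutting} shows that the complement of the connected surface $F=\partial V'$ is planar. This proves the first half of Theorem \ref{planar}.

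\subsection{A Cantor set} \label{cantor4}
Call a closed orientable surface $F\subset M$ with trivial normal bundle {\em good} if it has no sphere components, $M\sm F$ is planar, and the boundary $F\times S^1$ of a tubular neighborhood is $\pi_1$-injective in $M\sm F$.

The boundary of the hypersurface $V$ in Proposition \ref{wall} is good. Indeed, the push-off of $\partial V$ into $V$ is $\pi_1$-injective in $M\sm\partial V$, by (a) and Lemma \ref{cutting}. The intersection number with $V$ vanishes on loops in this push-off and is $\pm1$ on a meridian, so all of $\partial V\times S^1$ is $\pi_1$-injective.

Suppose each component of a good surface $F$ is cut into pieces by disjoint essential simple closed curves, each curve bordering two different pieces. Thicken each curve $c$ to an annulus $c\times[-1,1]$, and denote the closures of the complementary regions by $S_j$. Fix two points $z,z'\in\Int D^2$. Let $\kappa\subset[-1,1]\times D^2$ be the {\em clasp}: two unknotted arcs hooked once, one with endpoints $\{-1\}\times\{z,z'\}$ and the other with endpoints $\{1\}\times\{z,z'\}$. In a tubular neighborhood $F\times D^2$ consider
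$$F'=\bigcup_j \big(S_j\times\{z,z'\}\big)\ \cup\ \bigcup_c\, (c\times\kappa).$$
The component $F_j'$ over $S_j$ is the double of $S_j$. It is not a sphere, and it has trivial normal bundle because it bounds an embedded $S_j\times I$.

\begin{lemma} \label{clasp}
The surface $F'$ is good, and $M\sm (F\times D^2)$ is $\pi_1$-injective in $M\sm F'$.
\end{lemma}

\begin{proof}
Let $\Pi=D^2\sm\{z,z'\}$ and $\Theta=([-1,1]\times D^2)\sm\kappa$. The region $R=(F\times D^2)\sm F'$ is the union of the blocks $S_j\times\Pi$ and $c\times\Theta$, glued along copies of $c\times\Pi$. The interior of $\Theta$ is an open handlebody, and $\pi_1(\Theta)$ is free on meridians $m_1,m_2$ of the two arcs. With suitable orientations, the copy of $\Pi$ at the end carrying the first arc has image $\langle m_1,\,m_2m_1m_2^{-1}\rangle$, and similarly at the other end. This is free of rank two, so both copies of $\Pi$ are $\pi_1$-injective. Since the curves are essential, the gluing hypersurfaces are $\pi_1$-injective in the blocks on both sides. The interiors of the blocks are covered by $\R^4$. By Lemma \ref{cutting}, $\Int R$ is planar and the blocks are $\pi_1$-injective in $R$.

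Projecting to $F$ shows that any element in the kernel of $\pi_1(F\times S^1)\to\pi_1(R)$ is a power of the meridian. The meridian has infinite order in $\pi_1(S_j\times\Pi)$, so the kernel is trivial. Apply Lemma \ref{cutting} again, now to $F\times S^1\subset M\sm F'$. It shows that $M\sm F'$ is planar, and that both $R$ and $M\sm(F\times D^2)$ are $\pi_1$-injective in it.

It remains to see that the boundary $F_j'\times S^1$ of a thin tubular neighborhood is $\pi_1$-injective in $R$. It consists of two copies of $S_j\times S^1$, each $\pi_1$-injective in $S_j\times\Pi$, joined by thickened tori running along arcs of the clasps. An essential loop is homotopic either into a copy of $S_j\times S^1$, and then it is essential in $R$, or to an alternating product of paths of two kinds. A path of the first kind lies in $S_j\times S^1$ and projects to a path in $S_j$ which is not homotopic rel endpoints into $\partial S_j$. A path of the second kind runs along one arc of a clasp, say the first, from one end to the other. Closing it up in $\Pi$ gives a loop with exponent sum $\pm1$ in $m_2$, whereas all loops in $\Pi$ have exponent sum zero. So no path of either kind is homotopic rel endpoints, within its block, into a gluing hypersurface. By the normal form theorem for graphs of groups \cite{SW}, the loop is essential in $R$.
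\end{proof}

Two applications of this construction make the components arbitrarily small. Express each component of $F$ as a branched cover of the torus. Draw a grid of at least two horizontal and two vertical circles, missing the branch values, and so fine that the components of the preimages of its squares are small. First cut $F$ along the preimages of the horizontal circles, which are essential. The preimages of the vertical circles meet each $S_j$ in arcs joining different boundary components. The doubles of these arcs are non-separating curves in $F_j'$, and we use them for the second cut. In both steps each curve borders two different pieces, since these lie over different strips or squares. If all annuli and tubular neighborhoods are thin, each component of the resulting good surface $F''$ is close to a component of the preimage of a square.

Iterating, we obtain tubular neighborhoods $N_1\supset N_2\supset\cdots$ of good surfaces, with $N_{k+1}\subset\Int N_k$. The diameters of their components tend to zero, and each component of $N_k$ contains at least two components of $N_{k+1}$. So $C=\bigcap N_k$ is a Cantor set. Its complement is planar by Lemma \ref{clasp} and (P2). This completes the proof of Theorem \ref{planar}. \qed

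\subsection{Proof of Theorem \ref{bing4}}
If $M$ is invertible, Mazur's infinite connected sum argument \cite{Mazur} shows that $M$ minus a point is diffeomorphic to $\R^4$. Then every compact proper subset of $M$ lies in a ball, so (c) implies (a) and (b).

Either of (a), (b) implies that $M$ is simply connected. For (b) this is part of Wright's theorem quoted in the introduction. For (a), the normal bundle of an embedded circle contains a trivial plane bundle, so the circle is homotopic to a curve on an embedded torus.

In particular $M$ is orientable, and Theorem \ref{planar} applies. By hypothesis $F$ or $C$ lies in a ball $B$. Then $M^\circ=M\sm\Int B$ is a compact simply connected submanifold of a planar manifold, and it embeds in $S^4$ by (P1). Hence $M$ is a connected summand of $S^4$, and so an invertible homotopy sphere. \qed

\section{Sections of acyclic fibrations} \label{acyclic}

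From now on $M$ is a closed connected smooth $n$-manifold with basepoint $x_0$, and $\pi=\pi_1(M)$.

\subsection{Acyclic maps}
A map $f\co Z\to M$ is {\em acyclic} if its homotopy fiber has the integral homology of a point. Equivalently, it induces a homology isomorphism for every local coefficient system on $M$; such a map is surjective on $\pi_1$ \cite{HH}. For a complex $A$, let $CA$ be the disjoint union of the cones on its components. The following is a form of Quillen's plus construction.

\begin{lemma} \label{cones}
Let $f\co Z\to M$ be an acyclic map from a CW complex. Let $A\subset f^{-1}(x_0)$ be a subcomplex with acyclic components, whose fundamental groups normally generate $\ker\pi_1(f)$. Then the constant extension $Z\cup CA\to M$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The extension is an isomorphism on $\pi_1$. Since $H_*(CA,A)=0$, it is also an isomorphism on homology with $\Z\pi$ coefficients. Apply Whitehead's theorem.
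\end{proof}

Let $p\co E\to M$ be as in Theorem \ref{sections}, with $\Phi=p^{-1}(x_0)$. To find a section over an open set $U$, it suffices to find $s\co U\to E$ such that $p\circ s$ is homotopic to the inclusion. So we may replace $(E,\Phi)$ with a weakly equivalent CW pair, retaining only that $p$ is an acyclic map with $p(\Phi)=x_0$.

A {\em singular section} consists of a closed codimension two submanifold $L$, a tubular neighborhood $N=L\times D^2$, and a map $s\co M\sm\Int N\to E$, subject to two conditions.
\begin{itemize}[leftmargin=.7cm]
\item For each component $L_j$ of $L$, the restriction of $s$ to $L_j\times S^1$ is $\gamma_j\circ\pr$, where $\pr$ is the projection to $S^1$ and $\gamma_j$ is a loop in $\Phi$.
\item The extension of $p\circ s$ by the constant $x_0$ on $N$ is homotopic to the identity of $M$.
\end{itemize}
Extending $s$ radially, we may make $N$ as thin as we like, or extend $s$ to all of $M\sm L$.

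We will use transversality in the following form. Suppose $Y$ is obtained from $Y_0$ by attaching $2$-cells. A map from a compact manifold to $Y$, taking the boundary to $Y_0$, is homotopic rel boundary to a map which projects disjoint tubes $L_j\times D^2$ onto these cells and sends everything else to $Y_0$. Each tube may be taken inside the preimage, under the original map, of the interior of its cell.

\begin{proof}[Proof of Theorem \ref{sections}{\rm(i)}]
Attach $2$-cells to $\Phi$ to obtain a simply connected complex $\Phi'$. Let $q\co E\cup\Phi'\to M$ be the constant extension of $p$. Since $\Phi$ is acyclic, obstruction theory shows that the inclusion $\Phi\to\Phi'$ is null-homotopic, so it extends over $C\Phi$. By Lemma \ref{cones}, $E\cup C\Phi\to M$ has a homotopy inverse. The composition
$$h\co M\longrightarrow E\cup C\Phi\longrightarrow E\cup\Phi'$$
satisfies $q\circ h\simeq {\rm id}$. Making $h$ transverse to the added $2$-cells yields a singular section.
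\end{proof}

\subsection{Splitting the singular set}
The next lemma is a version of Bing doubling. Compare \cite{DE} and the clasps of Section \ref{cantor4}.

\begin{lemma} \label{splitting}
Let $L$ be a closed manifold covered by open sets $O_0$, $O_1$, and let $\gamma$ be a loop in $\Phi$. There are a closed codimension two submanifold $L'$ with tubular neighborhood $L'\times D^2\subset L\times\Int D^2$, and an extension of $\gamma\circ\pr\co L\times S^1\to\Phi$ over the exterior of $L'$, with the following property. Each component of $L'\times D^2$ lies over $O_0$ or over $O_1$, and on its boundary the extension has the form $\gamma'\circ\pr$.
\end{lemma}

\begin{proof}
The group $\pi_1(\Phi)$ is perfect. So after a homotopy, performed in a collar, $\gamma$ factors through a wedge $\Lambda$ of circles $a_1,b_1,\ldots,a_g,b_g$ by the loop $w=\prod[a_i,b_i]$. Let $\Lambda_0$ be obtained from $\Lambda$ by attaching disks to all $a_i$, and $\Lambda_1$ by attaching disks to all $b_i$. The loop $w$ extends to maps $u_0\co D^2\to\Lambda_0$ and $u_1\co D^2\to\Lambda_1$. The union $\Lambda_0\cup\Lambda_1$ is contractible, so there is a homotopy $u_t$ between them in this union, rel boundary.

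Choose $\theta\co L\to[0,1]$ equal to $0$ outside $O_1$ and to $1$ outside $O_0$, and consider
$$L\times D^2\longrightarrow\Lambda_0\cup\Lambda_1,\qquad (x,z)\longmapsto u_{\theta(x)}(z).$$
The preimages of the open disks attached to the $a_i$ lie over $O_0$, and those of the open disks attached to the $b_i$ lie over $O_1$. Make the map transverse to the disks, and compose with $\Lambda\to\Phi$ outside the resulting tubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}{\rm(ii)}]
Suppose a component $L_j$ of the singular set of a singular section lies in a union $U_0\cup U_1$ of open subsets of $M$. Cover $L_j$ by open sets $O_0,O_1$ with $\overline O_i\subset U_i$, and make the tube so thin that $O_i\times D^2\subset U_i$. Lemma \ref{splitting} extends $s$ to a singular section in which $L_j\times D^2$ is replaced with smaller tubes, each contained in $U_0$ or in $U_1$. The new values of $s$ are in $\Phi$, so the associated map $M\to M$ is unchanged.

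Given an open cover $U_1,\ldots,U_r$ of $M$, apply this first to $U_1$ and $U_2\cup\dots\cup U_r$, then to $U_2$ and $U_3\cup\dots\cup U_r$ for the tubes not yet in $U_1$, and so on. In the end every tube lies in a member of the cover. Using finer and finer covers, we get singular sections $(N_k,s_k)$, each extending the previous one, where $N_{k+1}\subset\Int N_k$ and the diameters of the components of $N_k$ tend to zero.

The set $C_0=\bigcap N_k$ is compact and totally disconnected. The maps $s_k$ define $s\co M\sm C_0\to E$, and $p\circ s$ is the restriction of a map $M\to M$ homotopic to the identity. Finally, $C_0$ is contained in a Cantor set: add Cantor sets with diameters tending to zero through a dense sequence of its points.
\end{proof}

\section{Knotted spheres} \label{knots}

In this section $n\geq 5$, except in the proof of Theorem \ref{flat}(i), (ii).

\subsection{Construction of the links}
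We use the following case of the lifting theorem of Hausmann and Vogel.

\begin{theorem}[\cite{HV}] \label{HVthm}
Let $M$ be a closed connected smooth manifold of dimension at least $5$, and let $f\co Z_0\to M$ be an acyclic map from a CW complex such that $\ker\pi_1(f)$ is locally perfect. Then there is a compact smooth cobordism $(W;M,M^*)$ such that $M\subset W$ is a simple homotopy equivalence, and the restriction to $M^*$ of the retraction $W\to M$ lifts up to homotopy to $Z_0$.
\end{theorem}

By duality $H_*(W,M^*;\Z\pi)=0$. In particular $M^*$ is connected and $\pi_1(M^*)\to\pi$ is onto. Note that a subgroup generated by finitely generated perfect subgroups is locally perfect.

\begin{proposition} \label{links}
Let $Z_0$ be a finite complex, and let $f\co Z_0\to M$ and $A\subset Z_0$ satisfy the hypotheses of Lemma \ref{cones}. Let $A'\supset A$ be a finite complex, with one component containing each component of $A$. Suppose that attaching $m$ two-cells to $A'$ makes all its components contractible. Extend $f$ by the constant $x_0$ to $Z=Z_0\cup_A A'$. Then there are a link $L\subset M$ of $m$ smooth $(n-2)$-spheres and a map $s\co M\sm L\to Z$, inducing an isomorphism on $\pi_1$, such that $f\circ s$ is homotopic to the inclusion.
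\end{proposition}

\begin{proof}
Let $Z'$ be $Z$ with the $m$ cells attached. Then $Z'\simeq Z_0\cup CA$, so $f$ extends to a homotopy equivalence $Z'\to M$. The kernel of $\pi_1(Z_0)\to\pi$ is locally perfect, and Theorem \ref{HVthm} gives $W$ and a map $M^*\to Z_0\subset Z$. The stable tangent bundle of $M^*$ is pulled back from $M$. We complete $W$ to an $s$-cobordism whose last handles are $m$ two-handles.

By surgery below the middle dimension \cite[Chapter 1]{Wall}, attach finitely many $1$- and $2$-handles to $M^*\times I$ to obtain a cobordism $U$ with a $2$-connected map $U\to Z$, keeping the stable tangent bundle pulled back from $M$. The inclusion of the top boundary $\partial_+U$ in $U$ is an isomorphism on $\pi_1$ and $\pi_2$. Represent the attaching loops of the $m$ cells by disjoint circles $w_1,\ldots,w_m\subset\partial_+U$. They are null-homotopic in $M$, so their normal bundles are trivial. Attaching $2$-handles along them gives a cobordism $U'$ with a map to $Z'$.

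With $\Z\pi$ coefficients, $H_*(Z',M^*)=0$, and so
$$H_i(U',M^*)\cong H_{i+1}(Z',U')\cong H_{i+1}(Z,U).$$
These groups vanish for $i\leq 1$. Since $U'$ has only $1$- and $2$-handles, the only nonzero group is $H_2(U',M^*)$, and it is stably free. After adding trivial $2$-handles to $U$, it is free. By the Hurewicz theorem $\pi_3(Z,U)$ is the third homology of $(Z,U)$ with $\Z[\pi_1Z]$ coefficients, and so it surjects onto $H_3(Z,U;\Z\pi)$. Thus any basis of $H_2(U',M^*)$ is represented by $2$-spheres in $\partial_+U$ which are null-homotopic in $Z$. As $n\geq5$, they may be taken to be disjointly embedded, to miss the circles $w_i$, and to have trivial normal bundles. Attach $3$-handles along them and extend the map to $Z$.

Let $\Omega$ be the union of $W$, $U'$ and the $3$-handles, a cobordism from $M$ to a manifold $M'$. Then $M'$ is obtained by surgery on the circles $w_i$ from a manifold $M''$, which has a map $M''\to Z$ inducing an isomorphism on $\pi_1$. Hence $\pi_1(M')\cong\pi_1(Z')\cong\pi$. By van Kampen's theorem both $M$ and $M'$ have the same fundamental group as $\Omega$, and by construction $H_*(\Omega,M;\Z\pi)=0$. So $\Omega$ is an $h$-cobordism. Changing the basis above, after adding more trivial $2$-handles if necessary, we make its torsion vanish. The $s$-cobordism theorem identifies $\Omega$ with $M\times I$, and so $M'$ with $M$.

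Let $L\subset M'$ be the union of the belt spheres of the $m$ handles. Then $M'\sm L\cong M''\sm\bigcup w_i$ maps to $Z$, inducing an isomorphism on $\pi_1$. The retraction of $W$ and the map through $Z'$ combine into a map $\Omega\to M$ which is the identity on $M$. Its restriction to $M'$ is therefore homotopic to the identification $M'\cong M$. This gives the last assertion.
\end{proof}

Every finitely generated perfect group is a quotient of $\pi_1(A)$ for a finite acyclic $2$-complex $A$. It suffices to take one relation for each generator, expressing it as a product of commutators.

\begin{proof}[Proof of Theorem \ref{sections}{\rm(iii)}]
Start with a singular section $(N,s)$. By hypothesis each loop $\gamma_j$ factors, up to homotopy, through a map $A_j\to\Phi$ from a finite acyclic $2$-complex. Replace each tube $L_j\times D^2$ with $L_j\times A_j$, glued by ${\rm id}\times\gamma_j$, to obtain a finite complex $Z_0$. The projections to the $A_j$ extend $s$ to $\bar s\co Z_0\to E$. Put $f=p\circ\bar s$.

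Enlarging each $L_j\times A_j$ to $L_j\times CA_j$ gives a complex homotopy equivalent to $M$, and the constant extension of $f$ to it corresponds to a map $M\to M$ homotopic to the identity. By the Mayer--Vietoris and van Kampen theorems $f$ is acyclic, and its kernel on $\pi_1$ is normally generated by the components of $A=\bigsqcup_j\{{\rm pt}\}\times A_j$.

Let $A_j'$ be the product of $A_j$ with a wedge of circles $t_i$, one for each generator $q_i$ of $\pi_1(A_j)$. Attaching $2$-cells along the loops $t_iq_i$ makes $A_j'$ acyclic. It also makes the generators $q_i$ of a perfect group commute, so the result is simply connected, and hence contractible. Apply Proposition \ref{links} with $A'=\bigsqcup A_j'$, and compose with the retraction $Z\to Z_0$ and with $\bar s$.
\end{proof}

\subsection{Proof of Theorem \ref{flat}}
Let $G^\delta$ be $G$ with the discrete topology. The homotopy fiber $\Phi$ of $BG^\delta\to BG$ is acyclic. For $\Homeo(X)$ this is the Mather--Thurston theorem \cite{Thurston, McDuff}, and for $\Diff^1(X)$ it is a theorem of Tsuboi \cite{Tsuboi}. Pull this fibration back to $M$ by the classifying map of the bundle. A section over an open set is a flat structure there. So (i) and (ii) follow from Theorem \ref{sections}.

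For (iii) we check that $\pi_1(\Phi)$ is locally perfect when $G=\Homeo(X)$ and $d=\dim X\geq 1$. This group is a perfect central extension of the identity component $G_0$, which is simple \cite{Fisher, EK}. As in \cite{Freedman}, we use the fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$,
\begin{equation} \label{gamma}
\Gamma=\langle\, b,c\mid (bc)^2=b^3=c^7\,\rangle .
\end{equation}
Its presentation complex $A$ is acyclic. It is an infinite subgroup of the universal cover of ${\rm PSL}_2(\R)$ \cite{Milnor}, so it acts faithfully on $\R$ preserving orientation; in particular it is torsion-free. It therefore acts on a shell $S^{d-1}\times[0,1]$ inside a ball in $X$, fixing the boundary. This defines an injection $\Gamma\to G_0$.

Since $A$ is acyclic and $BG_0$ is simply connected, the map $A\to BG_0^\delta$ lifts to $\Phi$. The union of all finitely generated perfect subgroups of $\pi_1(\Phi)$ is thus a normal subgroup with nontrivial image in $G_0$. It surjects onto $G_0$, so the quotient by it is abelian and perfect, hence trivial. \qed

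\subsection{Proof of Theorem \ref{bingn}}
A homotopy $n$-sphere minus a point is diffeomorphic to $\R^n$ for $n\geq5$ \cite{Stallings}, so all its knots lie in balls. Conversely, suppose that every knot in $M$ lies in a ball.

For a based complex $Y$, let $T(Y)$ be the mapping torus of the involution exchanging the factors of $Y\times Y$. It contains $Y=Y\times\{*\}$ and a circle $t$ through the basepoint. If $A$ is acyclic, then $T(A)$ is a homology circle. Killing $t$ identifies two commuting copies of the perfect group $\pi_1(A)$, so attaching one $2$-cell along $t$ makes $T(A)$ contractible. Proposition \ref{links} with $A'=T(A)$ then produces a single knot $K$. We apply this twice.

{\em $M$ is simply connected.} Suppose $\alpha$ is an essential loop in $M$. Let $A$ be the presentation complex of (\ref{gamma}), and let $Z_0=M\cup(S^1\times A)$, where $S^1\times\{*\}$ is attached along $\alpha$. The projection $Z_0\to M$ is acyclic, with kernel normally generated by $\pi_1(A)$. We obtain a knot with $\pi_1(M\sm K)\cong\pi_1(Z)$. In this group $\alpha$ commutes with $b\in\Gamma$. The map to $\pi_1(M)$ kills $b$ but not $\alpha$. The map $Z\to T(A)$ collapsing $M$ kills $\alpha$, and takes $b$ to an element of infinite order.

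Since $K$ lies in a ball $B$, we have $\pi_1(M\sm K)=\pi_1(M^\circ)*\pi_1(B\sm K)$. Commuting elements of a free product lie in a common conjugate of a factor or in a common cyclic subgroup \cite[Section 4.1]{MKS}. The first factor injects in $\pi_1(M)$, so none of its conjugates contains $b$. The second maps trivially, so none of its conjugates contains $\alpha$. If $\alpha=z^i$ and $b=z^j$, then $b^i=\alpha^j$, and mapping to $T(A)$ gives $i=0$. Each case is a contradiction.

{\em $M$ is a homology sphere.} Suppose not, and let $k$ be the least positive integer with $H_k(M)\neq0$, so that $2\leq k<n$. By the finite form of the Kan--Thurston theorem \cite{KT, Maunder} there is an acyclic map $f\co Z_0\to M$ from a finite aspherical complex. The group $\pi_1(Z_0)$ is perfect, so there is a $\pi_1$-surjective map $A\to Z_0$ from a finite acyclic $2$-complex. Its composition with $f$ is null-homotopic. After passing to a mapping cylinder and changing $f$ by a homotopy, we may assume $A\subset f^{-1}(x_0)$. We obtain a knot $K$ and a map
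$$s\co M\sm K\longrightarrow Z=Z_0\cup_A T(A)\ \subset\ T(Z_0).$$

Since $K$ lies in a ball, $s$ is defined on a copy of $M^\circ$. The map $f\circ s$ is an isomorphism $H_k(M^\circ)\to H_k(M)$, so $s$ is nonzero on $H_k(M^\circ)$. We have $H_k(Z)=H_k(Z_0)$ and, by the minimality of $k$, $H_k(Z_0\times Z_0)=H_k(Z_0)\oplus H_k(Z_0)$. The Wang sequence shows that $H_k(Z)\to H_k(T(Z_0))$ is injective. Thus $M^\circ\to T(Z_0)$ is nonzero on $H_k$. This is impossible, because $M^\circ$ is simply connected and $T(Z_0)$ is aspherical. \qed

\subsection{Discussion and questions} \label{discussion}
If $M$ is orientable and $C\subset M$ is a Cantor set, then by duality $H_k(M\sm C)\to H_k(M)$ is onto for $k<n$. This limits Theorem \ref{flat}(ii) in two ways.

First, no single Cantor set works for all bundles. The complement of a Cantor set in $\mathbb{CP}^2$ carries the generator of $H_2$ on a surface of some genus. By the Milnor--Wood inequality \cite{Wood}, only finitely many oriented circle bundles over $\mathbb{CP}^2$ can be flat over that surface.

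Second, the theorem fails in class $C^2$. Consider the $S^2$-bundle over $\mathbb{CP}^5$ obtained by compactifying the Hopf line bundle. Its vertical tangent bundle has $p_1^2\neq0$ in real cohomology, and this remains true over the complement of any Cantor set. Bott's vanishing theorem \cite{Bott} then excludes a $C^2$ foliation transverse to the fibers.

Our methods stop short of $2$-spheres in dimension four. If disconnected surfaces are allowed, genus two is enough. Indeed, in Section \ref{cantor4} take branched covers with simple branch points, at most one over each horizontal strip. The pieces $S_j$ are then annuli and pairs of pants, so the components of the good surface $F'$ have genus $1$ or $2$. We do not know whether Theorem \ref{bing4} holds with tori or with spheres. We also do not know whether Theorem \ref{flat}(iii) holds for $n=4$, or in class $C^1$, where our argument would need $\pi_1(\Phi)$ to be locally perfect.

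\end{document}
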